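\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\title[Localization on $5$ sites and more for VRRW]
{Localization on $5$ sites and more for vertex-reinforced random walks on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of sites on which the one-dimensional vertex
reinforced random walk with non-decreasing weight $w$ localizes. If $w$
grows at least linearly, this number is almost surely at most $5$, and it
is almost surely equal to $5$ when moreover $w(n)=o(n\log\log n)$. The
linear lower bound on $w$ cannot be weakened. We give an integral test,
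requiring no regularity of $w$, for localization on $5$ sites with
positive probability, and we disprove the characterization conjectured by
Schapira. For regular sub-linear weights, we prove the almost sure bounds
conjectured by Basdevant, Schapira and Singh. Finally, we show that
localization on $N$ sites is possible for every $N\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{vertex reinforced random walk} (VRRW) goes back to Pemantle
\cite{P}. On $\Z$, it is the process $X$ started from $0$ which, at time
$n$, jumps to a neighbouring site $y$ with probability proportional to
$w(Z_n(y))$. Here $Z_n(y)$ is the number of visits to $y$ up to time $n$,
and $w$ is a positive weight sequence, \emph{non-decreasing throughout
this paper}. Let $R'$ be the set of sites visited infinitely often. For
linear weights, Pemantle and Volkov \cite{PV} found that $|R'|=5$ with
positive probability, and Tarr\`es \cite{T1,T2} proved that this holds
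almost surely.

\medskip

General weights were considered by Volkov \cite{V}, and then by Basdevant,
Schapira and Singh \cite{BSS}. The walk ends up on two sites unless
\begin{equation}\label{div}
\sum_{n\ge0}\frac1{w(n)}=\infty,
\end{equation}
which we assume from now on. It is proved in \cite{BSS} that
$|R'|\notin\{2,3\}$ a.s., and that localization on $4$ sites is governed
by a parameter $\alpha_c(w)\in[0,\infty]$. If $\alpha_c(w)=0$, then
$|R'|=4$ a.s. If $0<\alpha_c(w)<\infty$, then $|R'|\in\{4,5\}$ a.s.\ and
both values occur. If $\alpha_c(w)=\infty$, as is the case when
$w(n)=o(n\log\log n)$, then $|R'|\ne4$ a.s.

\medskip

The last case was taken up by Schapira \cite{Sch}. He introduced a
parameter $\beta_c(w)$ whose finiteness is necessary for localization on
$5$ sites, and showed that a slightly stronger condition gives
$|R'|\in\{5,6\}$ with positive probability. He conjectured that, when
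$\alpha_c(w)=\infty$,
\begin{equation}\label{conj}
\pp\{|R'|=5\}=1\iff\pp\{|R'|=5\}>0\iff\beta_c(w)<\infty.
\end{equation}
He also singled out the problem of proving that $|R'|=5$ a.s.\ for even
one non-linear weight. Our main result solves this problem and identifies
the correct integral test. It involves a new parameter
$\delta_c(w)\in\{-\infty\}\cup[0,\infty]$, defined along with the others
in Section~\ref{sec:weights}.

\begin{theo}\label{main}
Assume that $\alpha_c(w)=\infty$. Then
\begin{eqnarray*}
\liminf_{n\to\infty} w(n)/n>0&\Longrightarrow&|R'|=5\text{ almost surely},\\
\delta_c(w)>0&\Longleftrightarrow&|R'|=5\text{ with positive probability},\\
0\le\delta_c(w)<\infty&\Longrightarrow&|R'|=6\text{ with positive probability}.
\end{eqnarray*}
\end{theo}

For weights of at least linear growth, this completes the classification
of \cite{BSS}: $|R'|=5$ a.s.\ if and only if $\alpha_c(w)=\infty$. In
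particular, it settles the case $w(n)\sim n$, which is stated as a
conjecture in the introduction of that paper. Just below linear growth,
other behaviours appear.

\begin{prop}\label{examples}
Let $\theta\in\{0,1\}$ and let $\eps_n\to0$. There is a weight $w$ such
that $w(n)\ge\eps_nn$ for all large $n$ and
$$\alpha_c(w)=\infty,\qquad\beta_c(w)=-\infty,\qquad\delta_c(w)=\theta.$$
\end{prop}

Hence the growth condition in Theorem \ref{main} is optimal. Moreover, both
equivalences in \eqref{conj} are false: $\theta=1$ gives
$0<\pp\{|R'|=5\}<1$, and $\theta=0$ gives $\pp\{|R'|=5\}=0$.

\medskip

These weights are irregular. Regular sub-linear weights were studied in
\cite{BSS2}, under the assumption
\begin{equation}\label{S}\tag{S}
L(n):=n/w(n)\text{ is slowly varying, eventually non-decreasing and unbounded.}
\end{equation}
That paper defines two indexes $i_-(w)\le i_+(w)\le i_-(w)+1$. It proves
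that the range of the walk is a.s.\ finite if they are finite, and a.s.\
infinite otherwise. In the first case, it shows that $|R'|>i_-(w)+1$ a.s.\
and that \eqref{size} below has positive probability. Its authors
conjectured that this probability is one, which we confirm.

\begin{theo}\label{sublin}
Assume that \eqref{S} holds and that $i_\pm(w)<\infty$. Then, almost surely,
\begin{equation}\label{size}
2i_-(w)+1\le|R'|\le2i_+(w)+1,
\end{equation}
and there is a site $x_0$ such that $Z_n(x_0)/n\to1/2$ and
$Z_n(x_0\pm1)/n\to1/4$.
\end{theo}

For example, let $w(n)=n\exp(-(\log n)^\gamma)$ for large $n$, with
$\frac{m-1}m<\gamma<\frac m{m+1}$ for an integer $m\ge1$. Then
$i_\pm(w)=m+1$ by \cite{BSS2}, so $|R'|=2m+3$ a.s. It is asked in
\cite{BSS2} whether sizes other than $2,4,5,7,9,\dots$ can occur, and a
negative answer is conjectured in \cite{Sch}. In fact, they do.

\begin{theo}\label{even}
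For every even $N\ge6$, there is a weight for which $|R'|=N$ with
positive probability.
\end{theo}

Thus the possible sizes for non-decreasing weights are exactly $2$ (when
\eqref{div} fails) and all $N\ge4$. One question is not settled here: we
have no necessary and sufficient condition for \emph{almost sure}
localization on $5$ sites among all weights with $\liminf w(n)/n=0$.

\medskip

The proofs build on the martingales and the monotone time-line construction
of Tarr\`es \cite{T1,T2}. The idea of ruling out a behaviour by perturbing
initial clocks also comes from \cite{T2}, and was used again in
\cite[Lemma 4.8]{BSS}. We use it as follows. If a localization pattern has
positive probability, then two strictly ordered walks can both follow it.
For the patterns that we wish to exclude, we show that the gap between the
two walks grows too fast for this to be possible. The results on positive
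probability come from deterministic barriers imposed on the time-lines.

\medskip

Section \ref{sec:weights} defines the parameters, and Section
\ref{sec:vrrw} sets up the probabilistic tools. The three theorems are
proved in Sections \ref{sec:main}, \ref{sec:sublin} and \ref{sec:even}.
The computations concerning $\delta_c(w)$ are in the appendix. Numbered
references to \cite{BSS,BSS2,Sch} follow the arXiv versions.

\section{Weight functions}\label{sec:weights}

\subsection{The parameters $\alpha_c$, $\beta_c$ and $\delta_c$}
Set $w(t)=w(\lfloor t\rfloor)$ and $W(t)=\int_0^tdu/w(u)$, with the
convention $W^{-1}=0$ on $\R_-$. The parameters $\alpha_c(w)$ and
$\beta_c(w)$ are the infima of the $\alpha\ge0$ and of the $\beta\in\R$
for which, respectively,
$$I_\alpha=\int_0^\infty\frac{du}{w(W^{-1}(W(u)+\alpha))}
\quad\text{and}\quad
J_\beta=\int_0^\infty\frac{du}{w(W^{-1}(2W(u)+\beta))}$$
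are finite. For $\delta,\beta\ge0$, define
$$W_\delta(t)=\int_0^t\frac{du}{w(u+W^{-1}(W(u)-\delta))},\qquad
K_{\delta,\beta}=\int_0^\infty\frac{du}{w(u+W_\delta^{-1}(W(u)+\beta))}.$$
Note that $W(2t)/2=W_0(t)\le W_\delta(t)\le W(t)$, and that
$K_{\delta,\beta}$ is non-decreasing in $\delta$ and non-increasing in
$\beta$. With $\sup\emptyset=-\infty$, we put
$$\delta_c(w)=\sup\{\delta\ge0:K_{\delta,\beta}<\infty\text{ for some }\beta\ge0\}.$$
The variable $\delta$ measures the asymmetry of a trap with $5$ sites. The
integral $J_\beta$ corresponds roughly to $\delta=0$, but an exactly
symmetric trap has probability zero. The next lemma is proved in the
appendix.

\begin{lem}\label{basic}
If $\liminf w(n)/n>0$, then $\delta_c(w)\ge0$. If $\delta_c(w)\ge0$, then
\begin{equation}\label{sq}
\sum_{n\ge0}\frac1{w(n)^2}<\infty.
\end{equation}
\end{lem}

\subsection{The indexes $i_\pm$}
In this subsection and in Section \ref{sec:sublin}, we assume \eqref{S}
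and extend $w$ by linear interpolation, as in \cite{BSS2}. This changes
$W$ by a convergent function and does not affect Section \ref{sec:vrrw}.
Let
$$G(f)(t)=\int_0^t\frac{w(W^{-1}(f(u)))}{w(W^{-1}(u))}\,du.$$
Then $i_\pm(w)$ is the limit, as $\eta\to\frac12^\pm$, of the least $n\ge2$
such that the iterate $G^{(n-1)}(\eta\,\mathrm{Id})$ is bounded.

We use an equivalent description. For $\eta\in(0,1)$, set
$\Phi_{\eta,1}(t)=\eta t$ and
$$W(\Phi_{\eta,j+1}(t))=\int_0^t\frac{du}{w(\Phi_{\eta,j}^{-1}(u))},$$
up to the first index $j_\eta$ for which $\Phi_{\eta,j_\eta}$ is bounded.
By \cite[Lemma 2.5 and Proposition 2.6]{BSS2}, $j_\eta\to i_\pm(w)+1$ as
$\eta\to\frac12^\pm$. Moreover, for $\eta<\eta'$, $2\le j<j_\eta$ and
$C>0$,
\begin{equation}\label{Phi}
\Phi_{\eta,j}(t)=o(t)\quad\text{and}\quad\Phi_{\eta,j}(Ct)=o(\Phi_{\eta',j}(t)).
\end{equation}

\subsection{Step weights}\label{sec:step}
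Let $d_0,d_1,\dots$ be positive rationals with infinite sum. Set $n_0=0$
and $n_{i+1}=n_i+d_iv_i$, where the increasing integers $v_i$ are chosen
so that $n_{i+1}$ is an even integer, $n_{i+1}\ge4n_i$ and
$v_i\ge2^i(n_i+d_i+1)$. The associated \emph{step weight} equals $v_i$ on
the \emph{block} $[n_i,n_{i+1})$. It satisfies \eqref{div} and \eqref{sq},
and
$$t_i:=W(n_i)=d_0+\dots+d_{i-1}.$$
The following facts are immediate, both for integrals and for sums.
\begin{itemize}
\item[(F1)] The points $u$ of block $i$ at which $u+f(u)\ge n_{i+1}$
contribute at most $2^{-i}$ to $\int du/w(u+f(u))$.
\item[(F2)] If $0\le f(u)\le u$, then $1/w(u)-1/w(u+f(u))$ vanishes on
$[n_i,n_{i+1}/2)$. If $0\le f\le n_i$ on block $i$, its integral over this
block is at most $2^{-i}$.
\end{itemize}

\section{Vertex reinforced random walk}\label{sec:vrrw}

In this section we assume \eqref{sq}. Following Tarr\`es, we write
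$f\equiv g$ when $f-g$ converges to a finite limit. Unless otherwise
stated, constants may depend on the trajectory. Non-integer arguments of
sequences are rounded down.

\subsection{Exit paths}
An \emph{exit} from $x$ is a jump starting at $x$. The \emph{exit path}
$\Gamma_x$ consists of the successive values $(l,r)$ of the numbers of
left and right exits from $x$. \emph{Edge $x$} means $\{x,x+1\}$. To this
edge we attach
\begin{itemize}
\item $A_x(k)$, the number of left exits from $x$ before its $k$-th right exit;
\item $B_x(k)$, the number of right exits from $x+1$ before its $k$-th left exit;
\item $\lambda_x(z)$, the number of left exits among the first $z$ exits from $x$;
\item $\rho_x(z)$, the number of right exits among the first $z$ exits from $x+1$.
\end{itemize}
These are defined once the exits in question have taken place, and
$A_x(0)=B_x(0)=0$. With $\mu(z)=1/w(z)-1/w(z+1)$, set
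\begin{align*}
V_x(k)&=\sum_{j=1}^k\frac1{w(j+A_x(j))},&U_x(k)&=\sum_{j=1}^k\frac1{w(j+B_x(j))},\\
P_x(k)&=\sum_{j=1}^k\frac1{w(j)}-V_x(k),&Q_x(k)&=\sum_{j=1}^k\frac1{w(j)}-U_x(k),\\
p_x(k)&=\sum_{z=1}^k\lambda_x(z)\mu(z),&q_x(k)&=\sum_{z=1}^k\rho_x(z)\mu(z).
\end{align*}
All these sequences are non-decreasing. Moreover $V_x\equiv W-P_x$ and
$U_x\equiv W-Q_x$ are concave, with increments at most those of $W$.
Reflecting $\Z$ exchanges $(A,\lambda,V,P,p)$ with $(B,\rho,U,Q,q)$, so
every statement has a \emph{mirror image}.

The $j$-th right exit from $x$ has rank $j+A_x(j)$ among the exits from
$x$, and the $j$-th left exit has rank $j+B_{x-1}(j)$. Hence
$U_{x-1}(l)+V_x(r)=\sum_{z=1}^{l+r}1/w(z)$ on $\Gamma_x$, which gives
\begin{equation}\label{PU}
P_x(k)\le U_{x-1}(A_x(k))\le P_x(k)+W(k+A_x(k))-W(k).
\end{equation}
Next, $P_x(k)=\sum_z\mu(z)\,\#\{j\le k:j\le z<j+A_x(j)\}$. This cardinality
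equals $\lambda_x(z)$ for $z\le k$ and is at most $\lambda_x(k)$ for $z>k$.
Therefore
\begin{equation}\label{Pp}
0\le P_x(k)-p_x(k)\le\lambda_x(k)/w(k),
\end{equation}
and $P_x-p_x$ is a non-decreasing function of the sequence $A_x$.

Up to convergent terms, $U_x$ and $V_{x-1}$ are Tarr\`es's sums $Y^\pm(x)$.
By his lemma \cite[Lemma 3.3]{BSS}, each of these sums is a.s.\ finite if
and only if $x-1$ or $x+1$ is visited finitely often. Thus, a.s.\ on
$\{R'=[a,b]\}$ and for $a\le x<b$,
\begin{equation}\label{ends}
U_x\text{ is bounded}\iff x=a,\qquad V_x\text{ is bounded}\iff x=b-1.
\end{equation}
In particular $P_a$, $P_{a+1}$, $Q_{b-2}$ and $Q_{b-1}$ are bounded, by
\eqref{PU}.

\subsection{Time-line construction}
In our notation, the construction of \cite{T2} (see also
\cite[Section 3.3]{BSS}) reads as follows. Let $\xi_j^\pm(x)$, for $j\ge1$
and $x\in\Z$, be independent exponential variables with mean one. Set
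$$S_x^+(k)=\sum_{j=1}^k\frac{\xi_j^+(x)}{w(j^++B_x(j^+))},\qquad
S_x^-(k)=\sum_{j=1}^k\frac{\xi_j^-(x)}{w(j^-+A_{x-1}(j^-))},$$
where $j^\pm=j-1_{\{\pm x\ge0\}}$. The argument of $w$ is the local time of
$x\pm1$ when the walk is at $x$ and has made $j-1$ jumps from $x$ to
$x\pm1$. When the walk is at $x$ and $\Gamma_x$ is at $(l,r)$, it jumps to
the right if $S_x^+(r+1)<S_x^-(l+1)$, and to the left otherwise. The
resulting process is a VRRW.

\begin{lem}\label{balance}
Almost surely, if $x$ has infinitely many exits on both sides, then
$S_x^+\equiv U_x$, $S_x^-\equiv V_{x-1}$, and $S_x^-(l)-S_x^+(r)\to0$ along
$\Gamma_x$. In particular,
\begin{equation}\label{bal}
V_{x-1}(l)\equiv U_x(r)\quad\text{along }\Gamma_x.
\end{equation}
\end{lem}

\begin{proof}
Whether the $j$-th term of $S_x^+$ is ever used, and its denominator, are
determined by the variables other than $\xi_i^+(x)$, $i\ge j$. The
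denominator is at least $w(j-1)$. Replacing $\xi_j^+(x)$ by $\xi_j^+(x)-1$
therefore gives a martingale bounded in $L^2$. Hence $S_x^+\equiv U_x$, and
the increments of $S_x^+$ tend to $0$. The same goes for $S_x^-$. Finally,
$S_x^-(l)\le S_x^+(r+1)$ and $S_x^+(r)\le S_x^-(l+1)$ on $\Gamma_x$.
\end{proof}

\subsection{Two ordered walks}
Quantities attached to a second walk $X'$ carry a prime. Part (i) below is
Tarr\`es's monotonicity property \cite{T2}.

\begin{prop}\label{pair}
Let $E$ be a measurable set of trajectories on which $R'$ is a fixed finite
interval $[a,b]$, with $\pp\{X\in E\}>0$. There is a process $X'$, whose
law is absolutely continuous with respect to that of $X$, such that
$\{X\in E,X'\in E\}$ has positive probability and, a.s.\ on this event:
\begin{itemize}
\item[(i)] $A_x'\le A_x$, $\lambda_x'\le\lambda_x$, $B_x'\ge B_x$ and
$\rho_x'\ge\rho_x$ for $a\le x<b$;
\item[(ii)] there is $\kappa>0$ such that, for $a<x<b$ and all
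$(l,r)\in\Gamma_x$ and $(l',r')\in\Gamma_x'$ far enough from the origin,
\begin{multline}\label{gap}
V_{x-1}(l)-V_{x-1}(l')+U_x(r')-U_x(r)\\
\ge\kappa\big(1+(p_{x-1}-p_{x-1}')(l')+(q_x'-q_x)(r')\big).
\end{multline}
\end{itemize}
The mirror image of \eqref{gap}, in which $X$ and $X'$ are also exchanged,
holds as well.
\end{prop}

\begin{proof}
Build $X'$ from the same variables as $X$, after adding $h>0$ to
$\xi_1^-(x)$ for $a<x<b$. The law of the new variables is absolutely
continuous with respect to the old one. By continuity of translations in
$L^1$, $\pp\{X\in E,X'\in E\}$ tends to $\pp\{X\in E\}$ as $h\to0$. Fix $h$
for which it is positive.

Call $(n,n')$ a conflict if $X_n=X'_{n'}=x$ for some $x$, the two exit
paths at $x$ are at the same point $(l,r)$, and $X$ then jumps right while
$X'$ jumps left. Suppose that there is a conflict, and take one with $n+n'$
minimal. By induction on $z$, at every site, $X'$ has at least as many
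right exits as $X$ among the first $z$, provided that these take place
before times $n'$ and $n$ respectively. So $A'\le A$ and $B'\ge B$ for all
indices reached by both walks at these times. This gives
$S_x'^+(r+1)\le S_x^+(r+1)<S_x^-(l+1)\le S_x'^-(l+1)$, a contradiction.
Hence there is no conflict, and the same induction proves (i).

By Lemma \ref{balance} applied to both walks, the left side of \eqref{gap}
equals
$$(S_x'^--S_x^-)(l')+(S_x^+-S_x'^+)(r')+o(1).$$
By (i), these differences are sums of non-negative terms, and the first
term of the first one is positive. So their sum is at least a positive
constant. It also equals $(P_{x-1}-P_{x-1}')(l')+(Q_x'-Q_x)(r')+O(1)$.
Since $P-P'\ge p-p'\ge0$ and $Q'-Q\ge q'-q\ge0$, we obtain \eqref{gap}. The
mirror image is proved in the same way.
\end{proof}

\begin{cor}\label{gapcor}
In the same setting, let $a<x<b-1$, and assume that $\lambda_x(z)\le z/2$
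and $\rho_x'(z)\le z/2$ for large $z$. Then, for some $\kappa>0$ and all
large $z$,
\begin{align*}
W(\lambda_x(z))-W(\lambda_x'(z))&\ge\kappa\big(1+(q_x'-q_x)(z/2)\big),\\
W(\rho_x'(z))-W(\rho_x(z))&\ge\kappa\big(1+(p_x-p_x')(z/2)\big).
\end{align*}
\end{cor}

\begin{proof}
Apply \eqref{gap} with $l=\lambda_x(z)$, $l'=\lambda_x'(z)$, $r=z-l$ and
$r'=z-l'$. Since $r\ge l$, we have
$U_x(r')-U_x(r)\le(l-l')/w(r)\le W(l)-W(l')$. So the left side of
\eqref{gap} is at most $2(W(l)-W(l'))$. The second inequality is the mirror
image of the first.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We first construct traps. Part (i) of the next proposition is a variant of
the sufficient condition of \cite{Sch}.

\begin{prop}\label{trap}
\begin{itemize}
\item[(i)] If $\delta_c(w)\ge0$, the range of $X$ is a.s.\ finite.
Moreover, for any $\gamma\ge0$, with positive probability, $X$ stays in
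$[-3,2]$ and both $W(A_0(k))$ and $W(B_{-2}(k))$ are at least $W(k)+\gamma$
for all $k\ge1$ for which they are defined.
\item[(ii)] If $\delta_c(w)>0$, then $X$ stays in $[-2,2]$ with positive
probability.
\end{itemize}
\end{prop}

\begin{proof}
Let $K_{\delta,\beta}<\infty$, so that \eqref{sq} holds. Put
$$f(j)=\lfloor W^{-1}(W(j)-\delta)\rfloor,\qquad
g(j)=\lfloor W_\delta^{-1}(W(j)+\beta)\rfloor,$$
and $g^*(k)=\#\{j\ge1:g(j)<k\}$. Fix $x\ge0$ and consider three rules, each
of which can only be broken by a right exit:
\begin{center}
(R0) $A_x\ge f$;\qquad(R1) $A_{x+1}\ge g$;\qquad(R2) no right exit from $x+2$.
\end{center}
Let $\mathcal E_x$ be the event that, for all $r\ge1$,
$$\sum_{j=1}^r\frac{\xi_j^+(x+1)}{w(j-1)}>\sum_{j=1}^{g(r)}\frac{\xi_j^-(x+1)}{w(j+f(j))}
\quad\text{and}\quad
\frac{\xi_1^+(x+2)}{w(0)}>\sum_{j\ge1}\frac{\xi_j^-(x+2)}{w(j+g(j))}.$$
In the first inequality, the left side has mean $W(r)$ and the right side
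has mean at most $W_\delta(g(r))\le W(r)+\beta$. The centered sums converge
a.s. The last series has mean at most $K_{\delta,\beta}$. So $\mathcal E_x$
holds when $\xi_1^+(x+1)$ and $\xi_1^+(x+2)$ are large enough in terms of
the other variables, and $\pp\{\mathcal E_x\}>0$.

As long as no rule is broken, the left sides above are $S_{x+1}^+(r)$ and
$S_{x+2}^+(1)$. The right sides are upper bounds for $S_{x+1}^-(l+1)$,
$l<g(r)$, and for $S_{x+2}^-$. Hence, on $\mathcal E_x$, neither (R1) nor
(R2) can be the first rule to be broken.

While (R1) holds, we have $B_x\le g^*$. Thus $S_x^+\ge\underline S^+$ and
$S_x^-\le\overline S^-$, where
$$\underline S^\pm(r)=\sum_{j=1}^r\frac{\xi_j^\pm(x)}{w(j-1+g^*(j-1))},\qquad
\overline S^\pm(r)=\sum_{j=1}^r\frac{\xi_j^\pm(x)}{w(j-1)}.$$
The sequences $(j+g(j))_{j\ge1}$ and $(k+g^*(k))_{k\ge1}$ partition the
positive integers. Therefore $\E\underline S^\pm(r)\ge W(r)-K_{\delta,\beta}$,
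while $\E\overline S^\pm(r)=W(r)$.

(i) Take $\delta=0$, so that $f(j)=j$. As above, the event
$$\mathcal G_x=\big\{\underline S^+(r)>\overline S^-(\lceil W^{-1}(W(r)+\gamma)\rceil)
\text{ for all }r\ge1\big\}$$
has positive probability. On $\mathcal E_x\cap\mathcal G_x$, no rule is
ever broken and $W(A_x(r))\ge W(r)+\gamma$. This event depends only on the
variables at $x,x+1,x+2$, and its probability is positive and independent
of $x$. So it occurs a.s.\ for some $x\in\{0,3,6,\dots\}$, and
$\sup X_n<\infty$. By symmetry the range is finite. For the second claim,
intersect $\mathcal E_0\cap\mathcal G_0$ with the mirror event at the sites
$-1,-2,-3$.

(ii) Take $\delta>0$ and $x=0$. By dominated convergence, we can choose
$\beta$ with $K_{\delta,\beta}\le\delta/4$. With positive probability, the
four sums $\underline S^\pm,\overline S^\pm$ stay forever within $\delta/4$
of their means: require finitely many variables to be close to $1$, and
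apply Kolmogorov's inequality to the others. Intersect this event with
$\mathcal E_0$ and with its mirror image about $0$, and impose the three
rules on both sides.

If (R0) were the first rule broken, by a right exit from $(l,r-1)$ with
$l<f(r)$, we would have
$$S_0^+(r)\ge W(r)-\delta/2>W(f(r))+\delta/4\ge S_0^-(l+1),$$
which is absurd. The same applies on the left, so no rule is broken.
\end{proof}

The next lemma provides the converse. The fact that $\Delta\ne0$ is a
version of \cite[Lemma 4.8]{BSS}.

\begin{lem}\label{necessary}
Almost surely on $\{R'=[x-2,x+2]\}$, $W(r)-W(l)$ converges along $\Gamma_x$
to a limit $\Delta$ such that $0<|\Delta|\le\delta_c(w)$.
\end{lem}

\begin{proof}
By \cite[Lemma 3.1]{Sch}, $\pp\{|R'|=5\}>0$ implies \eqref{sq}. Since
$P_{x-1}$ and $Q_x$ are bounded, $\Delta$ exists by \eqref{bal}. If
$\Delta=0$ had positive probability, Proposition \ref{pair} would give two
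walks with $\Delta=0$. Taking $r=r'$, $l=A_x(r)$ and $l'=A_x'(r)$, the left
side of \eqref{gap} would tend to $0$, which is impossible.

By symmetry, assume that $\Delta>0$, and let $0<\delta<\Delta$. Then
$A_x(j)\le W^{-1}(W(j)-\delta)$ for large $j$, so $V_x\ge W_\delta-O(1)$.
By \eqref{bal} at $x+1$, there is $\beta\ge0$ such that
$W_\delta(A_{x+1}(j))\le W(j)+\beta$ for all $j$. As $V_{x+1}$ is bounded
by \eqref{ends}, we get $K_{\delta,\beta}<\infty$.
\end{proof}

\begin{prop}\label{atmost5}
If $\liminf w(n)/n>0$, then $|R'|\le5$ almost surely.
\end{prop}

\begin{proof}
Choose $c>0$ with $w(t)\ge ct$ for all $t$. Then
\begin{equation}\label{lin}
u\le v\,e^{-c(W(v)-W(u))}\qquad\text{for }0<u\le v.
\end{equation}
The range is finite by Lemma \ref{basic} and Proposition \ref{trap}.
Suppose that $R'=[a,b]$ with positive probability, where $b\ge a+5$. We
work on this event, and omit the index $x=a+2$.

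By \eqref{Pp}, $P=p+O(1)$ and $Q=q+O(1)$. By \eqref{lin}, these four
sequences vary by $O(1)$ on $[z/2,z]$. As $P_{x-1}$ is bounded, \eqref{bal}
gives
\begin{equation}\label{balx}
W(l)\equiv U(r)\text{ along }\Gamma_x,\qquad\text{hence}\qquad
W(\lambda(z))\le W(z)-q(z)+O(1).
\end{equation}
Combining this with \eqref{bal} at $x+1$, we find
\begin{equation}\label{D}
D(k):=W(B(k))-W(A(k))\equiv D_1(k):=Q(k)-P(k)+Q_{x+1}(B(k)).
\end{equation}
Also $W(A(k))\le W(k)+O(1)$, so $W(k+A(k))-W(k)$ is bounded. By \eqref{PU}
and \eqref{ends}, it follows that $p\to\infty$.

\medskip\noindent\emph{Step 1: $\limsup D\le0$ a.s.}
Assume that $\limsup D>2\eps>0$. We have
$$D_1(k)-D_1(k-1)\ge\frac1{w(k+A(k))}-\frac1{w(k+B(k))}.$$
The right side is at least $-1/w(k)$, and it is non-negative when
$D(k)\ge0$. Take $k_0$ with $D(k_0)>2\eps$, so large that $1/w(k_0)$ and
the oscillation of $D-D_1$ on $[k_0,\infty)$ are less than $\eps/2$. If
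$k>k_0$ and $D_1(k-1)\ge D_1(k_0)$, then $D(k)>\eps$, and hence
$D_1(k)\ge D_1(k-1)$. By induction, $D>\eps$ on $[k_0,\infty)$. In
particular, $B\ge A$ and $\rho\ge\lambda$ eventually, and
$q\ge p-O(1)\to\infty$.

Let $s=q-p$. We claim that, for some $\kappa>0$ and all large $z$,
\begin{equation}\label{claim}
W(\rho(z))-W(\lambda(z))\ge\kappa(1+s(z)^+).
\end{equation}
If $\rho(z)\ge z/2$, this follows from \eqref{balx}. Otherwise, put
$k=z-\rho(z)>\rho(z)$. By \eqref{balx}, with $\lambda=\lambda(z)$ and
$\rho=\rho(z)$,
$$W(\lambda)-W(A(k))=U(z-\lambda)-U(k)+o(1)\le W(\rho)-W(\lambda)+o(1).$$
Since $B(k)\le\rho$, this yields $2(W(\rho)-W(\lambda))\ge D(k)-o(1)$. As
$D(k)>\eps$ and $D(k)\ge s(z)-O(1)$, the claim follows.

By \eqref{lin} and \eqref{claim},
$\lambda\le Ce^{-c\kappa s}(\rho-\lambda)$ eventually. Multiplying by
$\mu(z)$, we obtain
$$p(z)-p(z-1)\le Ce^{-c\kappa s(z)}\big(s(z)-s(z-1)\big).$$
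The right side is summable, because $s$ is eventually non-decreasing. This
contradicts $p\to\infty$.

\medskip\noindent\emph{Step 2: conclusion.}
By Step 1 and \eqref{D}, we have $q\le p+O(1)$. Step 1 and \eqref{balx}
also give $W(B(k))\le W(k)-q(k)+O(1)$. The sequence $V_{x+1}$ is unbounded
because $x+1<b-1$, so the mirror image of \eqref{PU} shows that
$q\to\infty$. Hence $A(k),B(k)<k$ for large $k$, and
$\lambda(z),\rho(z)\le z/2$ for large $z$.

Now take two walks as in Proposition \ref{pair}. Both have the properties
just proved. The first inequality of Corollary \ref{gapcor} gives
$\lambda'\le e^{-c\kappa}\lambda$ eventually. So, for some $c_1>0$,
$$p-p'\ge c_1p-O(1)\ge c_1p'-O(1)\ge c_1q'-O(1).$$
The second inequality then gives $\rho\le Ce^{-c_2q'}\rho'$ with $c_2>0$.
Therefore
$$q(z)-q(z-1)\le Ce^{-c_2q'(z)}\big(q'(z)-q'(z-1)\big)$$
for large $z$. Thus $q$ is bounded, a contradiction.
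\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\alpha_c(w)=\infty$, a walk with finite range has $|R'|\ge5$ a.s.,
by \cite{BSS}. The first assertion follows from Propositions \ref{trap}(i)
and \ref{atmost5}. The second follows from Proposition \ref{trap}(ii) and
Lemma \ref{necessary}. For the third, use Proposition \ref{trap}(i) with
$\gamma>\delta_c(w)$. On that event, $|R'|=5$ would mean that $R'$ is
centered at $0$ or $-1$ with $|\Delta|\ge\gamma$, which Lemma
\ref{necessary} excludes. Hence $|R'|=6$.
\end{proof}

\section{Proof of Theorem \ref{sublin}}\label{sec:sublin}

We assume \eqref{S}, and work on the event $\{R'=[a,b]\}$, where
$b\ge a+3$. For $v\ge u$ large, the monotonicity of $L$ gives
\begin{equation}\label{reg}
W(v)-W(u)\le L(v)\log\frac vu,\qquad
\frac1{w(u)}-\frac1{w(v)}\le\frac{v-u}{u\,w(u)}.
\end{equation}
By regular variation, $W(Ct)-W(t)\sim L(t)\log C$ for $C>1$, $L=o(W)$,
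$w(t)=t^{1-o(1)}$ and $\sum_{j>k}w(j)^{-2}\sim k/w(k)^2$. Moreover, since
$\rho_x$ is non-decreasing,
\begin{equation}\label{dyad}
q_x(2z)-q_x(z)\ge\frac{\rho_x(z)}{3z}L(z)\qquad\text{for large }z.
\end{equation}

Call edge $x\in[a,b-1]$ \emph{left-free} if $P_x=o(L)$, and
\emph{right-free} if $Q_x=o(L)$. From now on, $x$ is the smallest edge that
is not left-free ($x=b$ if there is none), and $y$ is the largest edge that
is not right-free ($y=a-1$ if there is none). By \eqref{ends}, $x\ge a+2$
and $y\le b-3$. Our main task is to prove that $y<x$. Informally, $x=y$
means that one edge dominates all the others, and $x<y$ means that two
traps compete.

\subsection{The first edge that is not left-free}
Here we assume that $x\le y$, and omit the index $x$. Put
$d(z)=W(z)-W(\rho(z))$. Since edge $x-1$ is left-free, \eqref{bal} gives
\begin{equation}\label{left}
W(\lambda(z))=U(z-\lambda(z))+o(L(z))\le W(z)-q(z)+o(L(z)).
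\end{equation}
In particular $W(\lambda(z))\le W(z-\lambda(z))+o(L(z))$. So
$\lambda(z)\le2z/3$ for large $z$, and $A(k)=O(k)$.

\begin{lem}\label{scan}
We have $q=O(d+L)$.
\end{lem}

\begin{proof}
We first check that, for $z\ge z_0$ and $z_0$ large,
\begin{equation}\label{dz}
d(z)\le d(z_0)+p(z)-p(z_0)+2L(z).
\end{equation}
This is clear if $\rho(z)\ge z/2$. Otherwise, \eqref{bal} at $x+1$ gives
\begin{align*}
W(\rho(z))-W(\rho(z_0))&\ge V(z-\rho(z))-V(z_0-\rho(z_0))-1\\
&\ge V(z)-V(z_0)-L(z)\log2-1,
\end{align*}
and \eqref{dz} follows from $V\equiv W-P$ and \eqref{Pp}.

Assume that the lemma fails. Fix $M\ge12$, and take $z_0$, large in terms
of $M$, such that $q(z_0)\ge2Mm$, where $m=d(z_0)+L(z_0)$. We prove by
induction that
\begin{equation}\label{boot}
p(z)-p(z_0)\le4e^{-M/4}L(z)\qquad\text{for all }z\ge z_0.
\end{equation}
Suppose that this holds before $z$. Note that $4e^{-M/4}<1$ and
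$p(z)-p(z-1)\le L(z)$. So \eqref{dz} gives $d\le m+4L$ on $[z_0,z]$.

Let $z_1$ be the first integer $u\ge z_0$ with $L(u)\ge m$. Then
$L(z_1)\le4m/3$, so $q(z_1)\ge\frac32ML(z_1)$. For $u\in[z_1,z]$ we have
$d(u)\le5L(u)$, hence $\rho(u)\ge e^{-6}u$. By \eqref{dyad} and slow
variation,
$$q(2u)-q(u)\ge2M\big(L(2u)-L(u)\big).$$
Thus $q\ge\frac32ML$ at all points $2^iz_1\le z$. Consequently
$q\ge M\max(m,L)$ on the whole of $[z_0,z]$.

On this interval, \eqref{left} now gives
$W(\rho)-W(\lambda)\ge q-d-L\ge q/2$. By \eqref{reg},
$$\lambda(u)\le\rho(u)e^{-q(u)/(2L(u))}\le e^{-M/4}\rho(u)e^{-q(u)/(4L(z))}.$$
Multiplying by $\mu(u)$ and summing over $z_0<u\le z$ proves \eqref{boot}.

The last display also shows that $\lambda(z)\le e^{-M/4}z$. With \eqref{Pp}
and \eqref{boot}, we get $\limsup P/L\le5e^{-M/4}$. Since $M$ is arbitrary,
edge $x$ is left-free, a contradiction.
\end{proof}

Set $s_i=q(2^i)/L(2^i)$. By \eqref{dyad},
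\begin{equation}\label{si}
s_{i+1}\ge(1-o(1))\Big(s_i+\frac{\rho(2^i)}{3\cdot2^i}\Big).
\end{equation}

\begin{cor}\label{small}
We have $B(k)=O(k)$ and $\sum_{j\le k}B(j)/j^2=o(\log k)$.
\end{cor}

\begin{proof}
Fix $n$, and suppose that $B(k)\ge2^nk$ for arbitrarily large $k$. Then
$\rho(z)\ge z/2$ on $[2k,2^nk]$. So $d(2^nk)\le L(2^nk)\sim L(k)$, while
$q(2^nk)\ge(n-1)L(k)/6$ by \eqref{dyad}. For $n$ large, this contradicts
Lemma \ref{scan}. Hence $B(k)=O(k)$.

Let $\eps>0$. If $\rho(2^i)\ge\eps2^i$, then $s_i\le M$ for some
$M=M(\eps)$, by \eqref{reg} and Lemma \ref{scan}. By \eqref{si}, the
bounded sequence $\min(s_i,M+1)$ increases by at least $\eps/3-o(1)$ at
such an index, and decreases by at most $o(1)$ at any other. So these
indices have density zero, and $\rho(2^i)/2^i\to0$ in Ces\`aro mean. We
conclude using $B(k)=\rho(k+B(k))\le\rho(Ck)$.
\end{proof}

\subsection{No dominant edge}

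\begin{prop}\label{oneedge}
Almost surely, $x\ne y$.
\end{prop}

\begin{proof}
Assume that $x=y$. Edge $x+1$ is right-free, so the mirror image of
\eqref{left} gives $\rho(z)\le2z/3$ for large $z$, and $d=p+O(L)$. By Lemma
\ref{scan} and its mirror image, $p+L\asymp q+L$.

In particular, for every $M$, $\rho(2^i)/2^i$ is bounded away from $0$
along the large indices with $s_i\le M$. By \eqref{si}, $s_i\to\infty$.
Using also the mirror argument, we have
\begin{equation}\label{sym}
p\asymp q,\qquad q/L\to\infty,\qquad\lambda(z)+\rho(z)=o(z).
\end{equation}

If $x=y$ with positive probability, fix their common value and take two
such walks as in Proposition \ref{pair}. Put $f=1+q'-q$ and $g=1+p-p'$. By
Corollary \ref{gapcor} and \eqref{reg}, for $z>z_0$ with $z_0$ large,
\begin{equation}\label{ampl}
\lambda'(z)\le\lambda(z)e^{-\kappa f(z/2)/L(z)},\qquad
\rho(z)\le\rho'(z)e^{-\kappa g(z/2)/L(z)}.
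\end{equation}
By \eqref{sym}, we may also assume that $\kappa q'(z/2)$ and
$\kappa p(z/2)$ exceed $2L(z)$ for $z>z_0$.

Choose $\eps\in(0,1/2]$ such that $f\ge\eps q'$ and $g\ge\eps p$ on
$[0,z_0]$. These inequalities extend to all $z$ by induction. Indeed, if
they hold before $z$, then both exponentials in \eqref{ampl} are at most
$e^{-2\eps}\le1-\eps$. So the increments of $f$ and $g$ at $z$ are at least
$\eps$ times those of $q'$ and $p$.

Hence $f/L$ and $g/L$ tend to infinity. By \eqref{ampl},
$\lambda'=o(\lambda)$ and $\rho=o(\rho')$, so $p'=o(p)$ and $q=o(q')$. This
is incompatible with $p\asymp q$ and $p'\asymp q'$.
\end{proof}

\subsection{No competing traps}
We need a second relation between consecutive edges. It comes from the
martingale associated with the resistances of the edges, of the kind used
in \cite{Dav,Si}. Define
$$\sigma_m(k)=\sum_{j>k}\frac1{w(j+A_m(j))\,w(j+B_m(j))}.$$

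\begin{lem}\label{second}
Almost surely, for $a<m<b$ and along $\Gamma_m$,
$$\sigma_{m-1}(l)-\sigma_m(r)=O\big(\min(l,r)^{-4/3}\big).$$
\end{lem}

\begin{proof}
Consider the martingale
$$N_n=\sum_{t<n}1_{\{X_t=m\}}\frac{X_{t+1}-X_t}{w(Z_t(m))\,w(Z_t(X_{t+1}))}.$$
The $j$-th right exit from $m$ contributes the $j$-th term of $\sigma_m$,
with $j$ possibly replaced by $j-1$ in the second factor. Left exits are
similar. By monotonicity, if $\Gamma_m$ is at $(l,r)$ at time $n$, then
$$N_\infty-N_n=\sigma_m(r)-\sigma_{m-1}(l)+O\big(w(\min(l,r))^{-2}\big).$$
After the first time at which $\min(l,r)=2^i$, the squared increments of
$N$ add up to at most $2\sum_{j\ge2^i}w(j)^{-4}=2^{-3i+o(i)}$. By Doob's
inequality, $N$ subsequently moves by more than $2^{-4i/3}$ with
probability at most $2^{-i/3+o(i)}$. The Borel--Cantelli lemma concludes
the proof.
\end{proof}

\begin{prop}\label{twotraps}
Almost surely, $x\ge y$.
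\end{prop}

\begin{proof}
Suppose that some fixed values $x<y$ have positive probability, and take
two such walks as in Proposition \ref{pair}. For both walks, by Corollary
\ref{small} and its mirror image, $A_x,B_x,A_y,B_y$ are $O(k)$, and
\begin{equation}\label{known}
\sigma_x(k)\asymp\sigma_y(k)\asymp\frac k{w(k)^2},\qquad
\sum_{j\le k}\frac{B_x(j)+A_y(j)}{j^2}=o(\log k).
\end{equation}
For $x\le m\le y$, set
$$\phi_m=B_{m-1}\circ\dots\circ B_x,\qquad\psi_m=A_{m+1}\circ\dots\circ A_y,$$
with $\phi_x=\psi_y=\mathrm{Id}$, and write $\phi=\phi_y$, $\psi=\psi_x$.
These maps convert a number of crossings of edge $x$, or of edge $y$, into
a number of crossings of edge $m$. For $m>x$, the points
$(\phi_{m-1}(k),\phi_m(k))$ and $(\psi_{m-1}(k),\psi_m(k))$ lie on
$\Gamma_m$. Also $\psi(\phi(k))\le k$.

\medskip\noindent\emph{Step 1: the intermediate edges are often crossed.}
Let $x\le m<y$. Apply \eqref{gap} at site $m+1$, with $l'=k$,
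$r=r'=B_m'(k)$ and $l=A_{m+1}(r)$. It gives $V_m(l)-V_m(k)\ge\kappa$. So,
for large $k$,
\begin{equation}\label{push}
A_{m+1}(B_m'(k))\ge k+\kappa\,w(k+A_m(k)).
\end{equation}
Put $a_m=A_{m+1}(\phi_{m+1}'(k))$. By \eqref{push}, $a_m\ge\phi_m'(k)$,
$a_x\ge k+\kappa w(k)$, and $a_m\ge\kappa w(a_{m-1})$ for $m>x$. Downward
induction gives $\psi_m(\phi'(k))\ge a_m$. Since also
$a_{y-1}=O(\phi'(k))$, we obtain
\begin{equation}\label{chain}
\psi(\phi'(k))\ge k+\kappa w(k),\qquad
\psi_m(\phi'(k))\ge k^{1-o(1)}\quad(x\le m\le y).
\end{equation}
In particular $\phi'(k)\ge k^{1-o(1)}$ and, by the mirror argument,
$\psi(k)\ge k^{1-o(1)}$.

Proposition \ref{pair} can be applied to any subset of positive probability
of our event. So the subset on which $\psi(k)\ge k^{1-o(1)}$ fails is null,
and likewise for $\phi$. Both bounds therefore hold for both walks. From
$\psi'(\phi'(k))\le k$, we deduce that $\phi'(k)=k^{1+o(1)}$. Then
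\eqref{chain} and monotonicity give $\psi_m(k)\ge k^{1-o(1)}$ for all $m$.
Symmetrically, $\phi_m'(k)\ge k^{1-o(1)}$. Lemma \ref{second} now yields
\begin{equation}\label{sync}
\sigma_y'(\phi'(k))=\sigma_x'(k)+O(k^{-5/4}),\qquad
\sigma_x(\psi(k))=\sigma_y(k)+O(k^{-5/4}).
\end{equation}
In view of \eqref{known}, $\phi'(k)\asymp\psi(k)\asymp k$.

\medskip\noindent\emph{Step 2: bounding the gap.}
Let $D(k)=\psi(\phi'(k))-k$, so that $\kappa w(k)\le D(k)=O(k)$. Define
$$H(k,j)=\sum_{i>k}\frac{B_x'(i)-B_x(i)}{i\,w(i)^2}
+\sum_{i>j}\frac{A_y(i)-A_y'(i)}{i\,w(i)^2}.$$
By \eqref{reg} and Proposition \ref{pair}(i), the first sum is at least
$(\sigma_x-\sigma_x')(k)$, and the second is at least
$(\sigma_y'-\sigma_y)(j)$. Hence, by \eqref{sync},
$$\frac{cD(k)}{w(k)^2}\le\sigma_x(k)-\sigma_x(k+D(k))
\le H(k,\phi'(k))+O(k^{-5/4}).$$
The error term is negligible because $D(k)\ge\kappa w(k)$. So, for large
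$k$,
\begin{equation}\label{DH}
0<D(k)\le Cw(k)^2H(k,\phi'(k)).
\end{equation}

Set $k_1=k+D(k)+1$, and fix an integer $M$ with $k_1\le Mk/2$ for large
$k$. By \eqref{bal} at $x+1$, the sequence $U_{x+1}$ increases by at most
$CD(k)/w(k)$ between $B_x(k)$ and $B_x(k_1)$. It increases by at least
$ck/w(k)$ between $B_x(k_1)$ and $B_x(Mk)$. Since it is concave,
$$B_x(k_1)-B_x(k)\le CD(k)B_x(Mk)/k.$$
Moreover $k_1=A_{x+1}(r)+1$ with $r=\psi_{x+1}(\phi'(k))\ge B_x'(k)$, so
$B_x(k_1)\ge B_x'(k)$. Together with \eqref{DH}, this shows that
$$\frac{B_x'(k)-B_x(k)}{k\,w(k)^2}\le\eps_kH(k,\phi'(k)),
\qquad\text{where }\eps_k=\frac{CB_x(Mk)}{k^2}.$$
As $H$ is non-increasing in each variable, we get the first inequality
below, for $k$ and $j$ large. The second is its mirror image, with
$\tilde\eps_j=CA_y'(Mj)/j^2$:
\begin{align*}
H(k-1,j)&\le(1+\eps_k)H(k,j)\quad\text{if }j\le\phi'(k),\\
H(k,j-1)&\le(1+\tilde\eps_j)H(k,j)\quad\text{if }k\le\psi(j).
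\end{align*}

\medskip\noindent\emph{Step 3: conclusion.}
Go from $(k-1,\phi'(k-1))$ to $(k,\phi'(k))$ by unit steps, moving the
first coordinate first. The two inequalities apply to all these steps,
since $\psi(\phi'(k-1))\ge k$ by \eqref{chain}. Starting from a large $k_0$
and using \eqref{known} and \eqref{DH}, we obtain
$$H(k,\phi'(k))\ge H(k_0,\phi'(k_0))
\exp\Big(-\sum_{i\le k}\eps_i-\sum_{j\le\phi'(k)}\tilde\eps_j\Big)=k^{-o(1)}.$$
On the other hand, $B_x'(i)+A_y(i)=O(i)$ gives
$H(k,\phi'(k))\le k^{-1+o(1)}$. This is a contradiction.
\end{proof}

\subsection{The size of the trap}
We now know that $y<x$ a.s. Let $x_0=\max(y+1,a+1)$, so that
$a<x_0\le b-2$. The edges $m<x_0$ are left-free, and the edges $m\ge x_0$
are right-free. Relabel the sites so that $x_0=0$. By symmetry,
\eqref{size} will follow from $i_-(w)\le b\le i_+(w)$.

By \eqref{bal}, $W(l)-W(r)=o(L(l+r))$ along $\Gamma_0$. Hence $l\sim r$,
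and $V_0\sim W/2$. Similarly,
\begin{equation}\label{rec}
W(B_m(k))\sim V_m(k)\to\infty\qquad\text{for }0\le m\le b-2.
\end{equation}
Since $W(\Phi_{\eta,2}(k))=\eta W(k/\eta)\sim\eta W(k)$, we eventually have
$B_0\le\Phi_{\eta,2}$ if $\eta>1/2$, and $B_0\ge\Phi_{\eta,2}$ if
$\eta<1/2$.

\medskip\noindent\emph{Upper bound.}
Let $1\le m\le b-2$, and assume that $B_{m-1}\le\Phi_{\eta,m+1}$
eventually, for every $\eta>1/2$. By \eqref{Phi},
$B_{m-1}(3k)=o(\Phi_{\eta,m+1}(k))$ for every such $\eta$. So
$A_m(j)\ge2\Phi_{\eta,m+1}^{-1}(j)$ for large $j$, and
$$V_m(k)\le(\tfrac12+o(1))\,W(\Phi_{\eta,m+2}(k))+O(1).$$
By \eqref{rec}, $B_m\le\Phi_{\eta,m+2}$ eventually. By induction,
$\Phi_{\eta,b}$ is unbounded for every $\eta>1/2$. Thus $j_\eta\ge b+1$,
and $i_+(w)\ge b$.

\medskip\noindent\emph{Lower bound.}
Suppose that $b<i_-(w)$. Then $\Phi_{\eta,b+1}$ is unbounded for all
$\eta<1/2$ close enough to $1/2$. Let $1\le m\le b-1$, and assume that
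$B_{m-1}\ge\Phi_{\eta,m+1}$ eventually, for every such $\eta$. By
\eqref{Phi}, $\Phi_{\eta,m+1}(4k)=o(B_{m-1}(k))$ and
$j=o(\Phi_{\eta,m+1}^{-1}(j))$. So
$j+A_m(j)\le\frac12\Phi_{\eta,m+1}^{-1}(j)$ for large $j$, and
$$V_m(k)\ge(2-o(1))\,W(\Phi_{\eta,m+2}(k)).$$
For $m\le b-2$, this continues the induction, by \eqref{rec}. For $m=b-1$,
it shows that $V_{b-1}$ is unbounded, which contradicts \eqref{ends}.

\medskip

Finally, the upper bound and \eqref{Phi} give $B_m(k)=o(k)$ for
$0\le m\le b-2$, and the mirror statement holds on the left. So the edges
$-1$ and $0$ carry all but $o(n)$ of the first $n$ jumps. They share them
equally, since $l\sim r$ along $\Gamma_0$. This proves Theorem
\ref{sublin}.\qed

\section{Proof of Theorem \ref{even}}\label{sec:even}

Let $N=2m+4$ with $m\ge1$, and set $s_y=(m-y)(1-\frac1{4m})$ for
$0\le y\le m$. Consider the step weight with $d_i=1/(i+1)$, except along a
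sequence $i_1<i_2<\cdots$ where
$$d_{i_k}=(2s_0-1)\tau_k,\qquad\tau_k:=t_{i_k}.$$
We choose this sequence so sparse that $\tau_{k-1}=o(\tau_k)$, and call the
other blocks \emph{ordinary}. With $h_k=n_{i_k+1}/2$, we have
$W(h_k)\sim(s_0+\frac12)\tau_k$. Note that $1+s_1<s_0+\frac12$ and
$s_{y-1}<1+s_y$. We shall prove that $R'=I:=[-m-2,m+1]$ with positive
probability.

\subsection{Confinement}
In this subsection all constants are deterministic. Let
$\theta=\sqrt{\tau_{k_0-1}\tau_{k_0}}$ with $k_0$ large. Put
$\theta_y=\theta$ for $y\ge0$ and $\theta_y=-\theta$ for $y<0$. There is a
constant $C_0$, independent of $k_0$, such that with positive probability
every exit from a site $y\in I$, made from the point $(l,r)\in\Gamma_y$,
satisfies
\begin{equation}\label{thr}
V_{y-1}(l)-U_y(r)\ \begin{cases}
\ge\theta_y-C_0&\text{if it is a right exit},\\
\le\theta_y+C_0&\text{if it is a left exit}.\end{cases}
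\end{equation}
Indeed, for $y\in I$, condition $\xi_1^+(y)/w(0)$ (if $y\ge0$) or
$\xi_1^-(y)/w(0)$ (if $y<0$) to lie in $[\theta,\theta+1]$, and the other
first variable at $y$ to be at most $1$. By Doob's inequality, the
martingales of Lemma \ref{balance} at the sites of $I$, without their first
term, are all bounded by a fixed constant with conditional probability at
least $1/2$. We work on the event \eqref{thr}.

Let $g_0(j)=W^{-1}(W(j)+1)$ and $g_{m+1}=\infty$. For $1\le y\le m$, let
$g_y(j)=j$ if $\tau_k\le W(j)<(1+s_y)\tau_k$ for some $k$. Otherwise, let
$g_y(j)$ be the right endpoint of the block containing $j$. Consider the
rules
$$A_y(j)\ge g_y(j)\qquad(j\ge1,\ 0\le y\le m+1),$$
together with their images under the reflection $y\mapsto-1-y$.

As long as these rules hold, and for $-1\le y\le m$, we have $B_y(j)\le j$,
and $B_y\le n_i$ on each ordinary block $i$. Also
$W(B_0)\le(1+s_1)\tau_k$ on block $i_k$. By (F1) and (F2), we get:
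\begin{itemize}
\item[(a)] For $-1\le y\le m$, $Q_y$ increases by at most $2^{-i}$ on an
ordinary block $i$, and is constant on $[n_{i_k},h_k)$. In particular
$Q_y(j)=O(\tau_{k-1})$ for $j<h_k$.
\item[(b)] $V_0(j)\le W(2j)/2$. For $1\le y\le m$, $V_y$ increases by
$O(2^{-i})$ on an ordinary block $i$, and by at most
$s_y\tau_k+O(2^{-i_k})$ on block $i_k$.
\end{itemize}

Suppose that a rule is broken. By symmetry, we may assume that this first
happens at a right exit from some $y\ge0$, made from $(l,r-1)$ with
$l<g_y(r)$. We show that $V_{y-1}(l)-U_y(r-1)\le C\tau_{k_0-1}$, with $C$
independent of $k_0$. This contradicts \eqref{thr} when $k_0$ is large.

\emph{Case $y=m+1$.} Here $V_m$ is bounded by (b), since $s_m=0$.

\emph{Case $1\le y\le m$.} It suffices to show that the difference is
negative when $\tau_k\le W(r)<\tau_{k+1}$ with $k$ large. If
$W(r)<(1+s_y)\tau_k$, then $l<r$, and (a) and (b) give
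$$U_y(r-1)\ge W(r)-o(\tau_k),\qquad
V_{y-1}(l)\le W(r)-\tau_k/2+o(\tau_k).$$
Otherwise, with $u=(W(r)-2s_0\tau_k)^+$, they give
$$U_y(r-1)\ge(1+s_y-o(1))\tau_k+u,\qquad
V_{y-1}(l)\le(s_{y-1}+o(1))\tau_k+u/2.$$

\emph{Case $y=0$.} Here $r-1\le l<g_0(r)$, so the difference is at most
$(Q_0-P_{-1})(r-1)+O(1)$. Let $k\ge k_0$, and let $j<r$ lie in
$[h_k,n_{i_k+1})$. By \eqref{thr} at site $-1$ and by (a),
$$W(A_{-1}(j))\ge U_{-1}(j-1)-\theta-C_0>(1+s_1)\tau_k\ge W(B_0(j)),$$
provided that $k_0$ is large. So $Q_0-P_{-1}$ does not increase at such
$j$. By (a), all the other $j$ contribute $O(\tau_{k_0-1})$.

Thus no rule is ever broken, and the walk stays in $I$.

\subsection{All sites of $I$ are visited infinitely often}
The rules force edge $-1$ to be crossed infinitely often. By the mirror
image of (a), $V_{-1}(h_k)\ge(s_0+\frac12-o(1))\tau_k$.

Suppose that $V_{y-1}$ is unbounded. Then $y+1\in R'$ by \eqref{ends}, and
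$V_{y-1}(A_y(j))\le W(j)+C$ by \eqref{bal}. If $j\ge n_{i_k}$ and
$W(j)+C<V_{y-1}(h_k)$, then $j$ and $A_y(j)$ are both less than $h_k$, so
$w(j+A_y(j))=w(j)$. Therefore
$$V_y(h_k)\ge V_{y-1}(h_k)-\tau_k-O(1).$$
By induction, $V_{m-1}(h_k)\ge(\frac14-o(1))\tau_k$. So $V_{m-1}$ is
unbounded and $m+1\in R'$. By symmetry, $R'=I$.\qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{basic}]
Assume that $w(t)\ge ct$, and recall that $W_0^{-1}(s)=W^{-1}(2s)/2$. For
$j\ge1$, the points $u$ with $j\le W(u)<j+1$ contribute to $K_{0,0}$ at
most
$$\frac{2W^{-1}(j+1)}{c\,W^{-1}(2j)}\le\frac2c\,e^{-c(j-1)},$$
by \eqref{lin}. Hence $K_{0,0}<\infty$.

For the second claim, substitute $v=W_0^{-1}(W(u)+\beta)$ in $K_{0,\beta}$.
Since $v\ge u$ and $du/w(u)=dv/w(2v)$, we get
$K_{0,\beta}\ge w(0)\int_{W_0^{-1}(\beta)}^\infty w(2v)^{-2}\,dv$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
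Take the step weight with $d_i=\theta+1/(i+1)$, except that $d_{i_k}=5^k$
for $k\ge1$. Choose $(i_k)$ so sparse that $t_{i+1}\sim t_i$ and that
$\eps_n\le1/(5^k+1)$ for $n\ge i_k$. On block $i$ we have $n/w(n)\le d_i+1$,
so $w(n)\ge\eps_nn$ for large $n$.

Block $i_k$ contributes at least $5^k-\alpha$ to $I_\alpha$, so
$\alpha_c(w)=\infty$. For any $\beta$ and large $i$, we have
$2t_i+\beta\ge t_{i+1}$, so block $i$ contributes at most $2^{-i}$ to
$J_\beta$. Hence $\beta_c(w)=-\infty$.

Let $\delta=0$ or $0<\delta<\theta$. If $u$ is in block $i$ and
$W(u)\ge t_i+(d_i+\delta)/2$, then $u+W^{-1}(W(u)-\delta)\ge n_{i+1}$. As
$\delta\le\delta d_i$, (F1) gives $W_\delta(n_i)\le\frac{1+\delta}2t_i+2$.
So $W_\delta(n_{i+1})\le t_i$ for large $i$, which means that
$W_\delta^{-1}(W(u))\ge n_{i+1}$ on block $i$. By (F1) again,
$K_{\delta,0}<\infty$. Thus $\delta_c(w)\ge\theta$.

Now let $\delta>\theta$ and $\beta\ge0$. For large
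$i\notin\{i_1,i_2,\dots\}$ we have $d_i<\delta$, so $W-W_\delta$ increases
by at most $2^{-i}$ on block $i$, by (F2). Take $i=i_k$. The earlier
exceptional blocks contribute at most $5^k/4$ to $W-W_\delta$, and this
function is constant on $[n_i,n_{i+1}/2)$. Therefore
$$W_\delta(n_{i+1}/2)\ge t_i+5^k/2-5^k/4-O(1).$$
If $u\ge n_i$ and $W(u)+\beta<W_\delta(n_{i+1}/2)$, then
$u\le W_\delta^{-1}(W(u)+\beta)<n_{i+1}/2$, so the integrand of
$K_{\delta,\beta}$ equals $1/w(u)$. It follows that
$K_{\delta,\beta}\ge5^k/4-\beta-O(1)$ for all $k$. Hence
$K_{\delta,\beta}=\infty$, and $\delta_c(w)=\theta$.
\end{proof}

\end{document}
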